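\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\eps}{\varepsilon}

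\title{Roots and short vectors of the Conway--Parker algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"ohn constructed the Fischer group $\Fi_{24}$ from the $306936$ rays of
reflecting roots in the $783$-dimensional Conway--Parker algebra. We prove
a sharp inequality for the product, show that every root is reflecting,
and determine the two shortest classes of nonzero idempotents. The
Eisenstein lattice spanned by the roots is self-dual and has minimum $9$.
We list all its vectors of norm at most $18$ and deduce that its isometry
group is $2\times3.\Fi_{24}$. We also prove that the reduction of the
algebra modulo $1-\omega$ has full automorphism group $\Fi_{24}$.
The main tool in characteristic zero is a formula for the sixth moment of
the root configuration.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

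Let $A$ be the Conway--Parker algebra. It has dimension $783$ over
$\E=\mathbb Q(\omega)$, and carries a commutative conjugate-bilinear product
$*$ and a positive definite Hermitian form. The \emph{norm} of $x$ is
$(x,x)$. A \emph{root} is a vector $r$ of norm $9$ with $r*r=10r$, and its
\emph{ray} is $\{r,\omega r,\omega^2r\}$. A root is \emph{reflecting} if the
map $\tau_r(x)=x*r-(r,x)r$ is antiunitary. H\"ohn~\cite{Hoehn} proves that
the reflecting roots form $306936$ rays, and that their root maps generate
the group $3.\Fi_{24}$ of all semilinear automorphisms of $A$.

\paragraph{\textbf{The roots and their lattice.}}
We strengthen Parts B and F of the Main Theorem of~\cite{Hoehn}. Part~B
classifies the reflecting roots, and \cite[Remark~2.24]{Hoehn} points out
that other solutions of the root equations are not covered. We show that
there are none, even over $\CC$.

Part~F concerns the lattice $\Lambda$ spanned by the roots over
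$\mathbb Z[\omega]$. It says that the discriminant module is killed by $8$,
and that $\Fi_{24}$ acts faithfully on the ternary algebra
$\Lambda/(1-\omega)\Lambda$. We find the discriminant, the first four shells
and the isometry group of $\Lambda$, and all automorphisms of the ternary
algebra. It follows that the lattice without its product determines the
Fischer group, and that the ternary algebra does so too.

\paragraph{\textbf{Earlier work.}}
The algebra goes back to Norton, Conway and Parker; see
\cite{Atlas,NortonFi24,WilsonBook} and the history given in~\cite{Hoehn}.
Wilson~\cite{WilsonMatrices} constructed the representations of degree $783$
over $\F_4$ and $781$ over $\F_3$, and Jansen~\cite{Jansen} determined the
minimal modular degrees. Self-duality of $\Lambda$ is a short consequence of
Jansen's result, by the type of argument that Thompson~\cite{Thompson} used
for lattices with irreducible reductions. We know of no earlier proof of the
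other assertions of the Main Theorem, although we have not been able to
compare them with \cite{NortonFi24} or with the unpublished work of Norton,
Conway and Parker.

Several of our methods have models in the Griess algebra. These are Norton's
inequality~\cite{ConwayMonster}, the trace formulae of Norton and Matsuo
\cite{NortonTrace,Matsuo}, and the study of short idempotents by
Meyer--Neutsch and Miyamoto~\cite{MeyerNeutsch,Miyamoto}. Bounding lattice
vectors by combining moment identities with the integrality of scalar
products is Venkov's method~\cite{Venkov,Nebe}. For $\Lambda$, the second and
fourth moments together with our inequality give the lower bound $8$ for the
minimum. The exact results come from the sixth moment, which we express
through the spectrum of a multiplication operator. In the ternary algebra we
adapt the sign propagation of \cite[Proposition~3.9]{Hoehn}, and use dihedral
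sequences of axes as in Sakuma's work~\cite{Sakuma}.

\paragraph{\textbf{Outline.}}
Section~\ref{sec:trace} recalls what is needed from~\cite{Hoehn}, computes
the trace of a product of four multiplications, and derives the inequality.
Section~\ref{sec:moment} evaluates the sixth moment and bounds it from below.
This bound forces a vector with a large square to be close to a root. We
apply it to idempotents in Section~\ref{sec:idempotents} and to lattice
vectors in Section~\ref{sec:lattice}. Section~\ref{sec:ternary} treats the
ternary algebra by a Sylow argument and is independent of
Sections~\ref{sec:moment}--\ref{sec:lattice}.

\begin{maintheorem}
Let $X$ be the set of the $3\cdot306936$ reflecting roots of $A$, and let
$\Lambda$ be its span over $\mathbb Z[\omega]$.
\begin{enumerate}[label=\textup{\Alph*.},leftmargin=2.8em]
\item Every $x\in A_\CC$ satisfies
\[
                 9\,(x*x,x*x)\leq100\,(x,x)^2,
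\]
with equality exactly for the complex multiples of members of $X$.
Every root of $A_\CC$ belongs to $X$.
\item The nonzero idempotents of $A_\CC$ of norm at most $5/36$ are the
vectors $r/10$ with $r\in X$, of norm $9/100$, and the vectors $(r+s)/12$
with $r,s\in X$ and $(r,s)=1$, of norm $5/36$.
\item The Hermitian lattice $\Lambda$ is self-dual. Its minimum is $9$, and
its set of minimal vectors is $\pm X$. Every vector of norm at most $18$ is
a sum of at most two minimal vectors, and
\[
\begin{aligned}
 \sum_{v\in\Lambda}q^{(v,v)}={}&1+1841616\,q^9+29162910168\,q^{16}\\
   &+58325820336\,q^{17}+1520791759872\,q^{18}+O(q^{19}).
\end{aligned}
\]
\item The isometry group of $\Lambda$, as a Euclidean $\mathbb Z$-lattice of
rank $1566$, is $2\times3.\Fi_{24}$. Its $\E$-linear subgroup is
$2\times3.\Fi_{24}'$.
\item The full automorphism group of the commutative $\F_3$-algebra
$\Lambda/(1-\omega)\Lambda$ is $\Fi_{24}$.
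\end{enumerate}
\end{maintheorem}

\paragraph{\textbf{External results.}}
Apart from the quoted results of~\cite{Hoehn} and standard facts about the
Golay code and $M_{24}$, we use only Jansen's bound and the Schur multiplier
of $\Fi_{24}'$. These two enter only in the proof of self-duality, on which
nothing else depends. No machine computation is needed for the arguments
given here.

\section*{Global notation}

The normalizations are those of~\cite{Hoehn}, where $\Lambda$ is called
$L_{\rm CP}$.

{\small
\begin{description}[style=multiline,leftmargin=3.6cm,labelwidth=3.2cm,
  itemsep=.25ex,parsep=0pt,topsep=.6ex]
\item[$\oo$, $\mu_3$] the ring $\mathbb Z[\omega]$ and the cube roots of unity.
\item[$I$, $\C$] the $24$ coordinates and the Golay code on them.
\item[$A_\CC$] the complexification of $A$.
\item[$(x,y)$] the Hermitian form, linear in $x$.
\item[$\Phi(x,y,z)$] the cubic $(x,y*z)$.
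\item[$L_x$, $\pi_x$] the maps $y\mapsto x*y$ and $y\mapsto(y,x)x$.
\item[$\Rcal$, $X$] the set of reflecting rays and its union.
\item[$\sum_r$] a sum over one fixed representative of each ray in $\Rcal$.
\item[$N$, $S$, $\sigma$] for a given $x\ne0$, the numbers $(x,x)$,
  $(x*x,x*x)$ and $S/N^2$.
\item[$m_r$, $\Sigma_k$] for a given $x$, the numbers $|(x,r)|^2$ and
  $\sum_rm_r^k$.
\item[$\widehat G$, $\widehat G^+$] the group generated by the $\tau_r$ with
  $r\in X$, and its $\E$-linear subgroup.
\item[$G$] the quotient $\widehat G/\mu_3\cong\Fi_{24}$.
\item[$E_0$, $H$] the cocode group $2^{12}$ and the frame stabilizer
  $2^{12}.M_{24}$.
\end{description}
}

\section{The quartic trace and the sharp inequality}\label{sec:trace}

\subsection{The root configuration}

The numbers in brackets below refer to~\cite{Hoehn}. The multilinear
identities extend from $A$ to $A_\CC$.

\begin{proposition}[H\"ohn]\label{prop:known}
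\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{[2.1, 2.12]} The cubic $\Phi$ is symmetric and trilinear, and
$\tr(L_xL_y)=98(y,x)$.
\item \textup{[2.16, 2.22, 3.1, 3.4]} For $r\in X$, the map $\tau_r$ is an
antiunitary involutory algebra automorphism permuting $X$. Members $r,s$ of
different rays have $(r,s)\in\{0\}\cup\mu_3$, and $r*s=r+s$ if $(r,s)=1$.
Each of the $306936$ rays is nonorthogonal to exactly $31671$ others.
\item \textup{[5.1, 5.2]} The tensors $r\otimes r$, one for each ray, are a
basis of $\operatorname{Sym}^2A_\CC$, and
\begin{equation}\label{eq:known-moments}
 \sum_r(x,r)r=3528x,\qquad \sum_r(r,x)(r,y)r=360\,x*y.
\end{equation}
\item \textup{[2.25, 3.1, 3.16]} The rays are represented by basic roots
$r_i$ $(i\in I)$, by $32$ roots $r_{O,\chi}$ for each octad $O$, and by
$1024$ roots for each duad. One has $(r_i,r_j)=1$ for $i\ne j$. The product
of $r_i$ with a root over an octad or duad is $1$ if that set contains $i$,
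and $0$ otherwise. Every set of pairwise nonorthogonal rays is $G$-conjugate
to a set of basic rays.
\item \textup{[4.9--4.11, 5.4]} The group $\widehat G^+$ is a perfect central
extension of $\Fi_{24}'$ by the scalars $\mu_3$, and has index two in
$\widehat G$. A linear or conjugate-linear map of $A$ which permutes the rays
lies in $\widehat G$.
\item \textup{[5.5, 5.6]} The lattice $\Lambda$ is integral of rank $783$,
closed under $*$, and self-dual at each odd prime.
\end{enumerate}
\end{proposition}

Symmetry of $\Phi$ says that $(x*a,b)=(x*b,a)$. Hence $L_x^2$ is a positive
semidefinite Hermitian operator, with $(L_x^2a,a)=\|x*a\|^2$.
For $r\in X$, write $\tau=\tau_r$ and $z=(x,r)$. Since $\tau r=r$, we have
\begin{equation}\label{eq:basic}
\begin{gathered}
 x*r=\tau x+\bar zr,\qquad \tau(x*r)=x+zr,\\
 (\tau x,r)=\bar z,\qquad \|x*r\|^2=N+11|z|^2.
\end{gathered}
\end{equation}

\subsection{Four multiplications}

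\begin{proposition}[Quartic trace]\label{prop:quartic}
For $a,b,c,d\in A_\CC$,
\begin{equation}\label{eq:quartic}
 \tr(L_aL_bL_cL_d)=10(a*c,b*d)+11(b,a)(d,c)+11(b,c)(d,a).
\end{equation}
\end{proposition}

\begin{proof}
In an orthonormal basis, $L_ay=R_a\bar y$ for a symmetric matrix $R_a$.
The left side is $\tr(R_a\overline{R_b}R_c\overline{R_d})$. Transposition
and cyclic permutation show that it is symmetric in $b,d$ and in $a,c$.
Both sides are therefore sesquilinear forms on $\operatorname{Sym}^2A_\CC$.
By Proposition~\ref{prop:known}(c), it suffices to take $a=c=r\in X$ and
$b=d=x$.

Put $\phi=\Phi(x,x,r)$ and write $L_r=\tau+P$, where $Py=(r,y)r$.
For conjugate-linear $B$ one has $\tr(PB)=(r,Br)$. Using
$\tau L_x\tau=L_{\tau x}$ and \eqref{eq:basic}, we get
\begin{align*}
 \tr(\tau L_x\tau L_x)&=98(x,\tau x)=98(\phi-z^2),\\
 \tr(PL_x\tau L_x)&=\Phi(r,x,x+zr)=\phi+10z^2,\\
 \tr(PL_xPL_x)&=(r,x*r)^2=100z^2.
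\end{align*}
The middle term occurs twice in $\tr(L_rL_xL_rL_x)$. The total is
$100\phi+22z^2$, which is the right side of \eqref{eq:quartic}.
\end{proof}

\begin{theorem}[Defect identity]\label{thm:defect}
Put $Y_x=L_x^2-11\pi_x-\frac N9\operatorname{id}$. Then
\begin{equation}\label{eq:defect}
                 \tr Y_x^2=12\Bigl(\frac{100}9N^2-S\Bigr).
\end{equation}
In particular $\sigma\leq100/9$, with equality if and only if $Y_x=0$.
\end{theorem}

\begin{proof}
We have $\tr L_x^2=98N$, $\tr L_x^4=10S+22N^2$ and $\tr(L_x^2\pi_x)=S$. Thus
\[
 \tr Y_x^2=10S+22N^2+121N^2+\frac{783}{81}N^2-22S
                 -\frac{196}9N^2+\frac{22}9N^2,
\]
which is \eqref{eq:defect}. The operator $Y_x$ is Hermitian, so the last
assertion follows.
\end{proof}

\section{The sixth moment}\label{sec:moment}

\subsection{Quadratic functions on the roots}

Let $(e_i)$ be an orthonormal basis of $A_\CC$. For a symmetric bilinear form
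$q$ on $A_\CC$ put
\[
 \|q\|^2=\sum_{i,j}|q(e_i,e_j)|^2,\qquad
 c(q)=\sum_{i,j}q(e_i,e_j)\,e_i*e_j.
\]
The form $(a,b)\mapsto\frac12\bigl((a,x)(b,y)+(a,y)(b,x)\bigr)$ is denoted
by $q_{x,y}$. It has $c(q_{x,y})=x*y$.

\begin{lemma}\label{lem:quadratic}
Every symmetric bilinear form $q$ satisfies
\[
 \sum_rq(r,r)\,r=360\,c(q),\qquad
 \sum_r|q(r,r)|^2=72\|q\|^2+36\|c(q)\|^2.
\]
In particular
\begin{equation}\label{eq:low-moments}
          \Sigma_1=3528N,\qquad \Sigma_2=36N^2(\sigma+2).
\end{equation}
\end{lemma}

\begin{proof}
The first identity is \eqref{eq:known-moments} for $q=q_{x,y}$, and is linear
in $q$. It suffices to check the polarization of the second on the basis of
forms $q_{s,s}$, where $s$ runs over the representatives. For representatives
$r,s$ we have $(r,s)^2=(s,r)+72\delta_{rs}$. So
\begin{align*}
 \sum_rq_{s,s}(r,r)\overline{q_{t,t}(r,r)}
   &=(3528+144)(s,t)+72^2\delta_{st}\\
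   &=72(t,s)^2+36(10s,10t),
\end{align*}
as required. For \eqref{eq:low-moments} use \eqref{eq:known-moments} and
$q=q_{x,x}$.
\end{proof}

The next lemma writes a function of degree three in $r$ as a sum of a
quadratic and a conjugate-linear function. This is what makes the sixth
moment accessible.

\begin{lemma}\label{lem:cubic}
Let $x\in A_\CC$, and put $y=x*x$, $w=x*y$ and $u=w+2Nx$. For $r\in X$ and
$z=(x,r)$,
\begin{equation}\label{eq:cubic}
             12|z|^2z=(r,L_x^3r)+(r,x)(r,y)-(u,r).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry of $\Phi$, the number $(r,L_x^3r)$ is the conjugate of
$\Phi(x,x*r,x*r)$. The antiunitary automorphism $\tau$ conjugates the values
of $\Phi$, so \eqref{eq:basic} gives
\[
                 (r,L_x^3r)=\Phi(\tau x,x+zr,x+zr).
\]
Again by \eqref{eq:basic}, the three terms of the expansion are
\begin{align*}
 \Phi(\tau x,x,x)&=(x*r-\bar zr,y)=(w,r)-(r,x)(r,y),\\
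 2z\,\Phi(\tau x,x,r)&=2z(\tau x,\tau x+\bar zr)=2z(N+|z|^2),\\
 z^2\,\Phi(\tau x,r,r)&=10|z|^2z.
\end{align*}
Adding them proves \eqref{eq:cubic}.
\end{proof}

\subsection{Evaluation and a lower bound}

\begin{theorem}[Sixth moment]\label{thm:sixth}
For $x\in A_\CC$ and $w=x*(x*x)$,
\begin{equation}\label{eq:sixth}
 4\Sigma_3=2\tr L_x^6+3\|w\|^2-3NS+|\Phi(x,x,x)|^2-4N^3.
\end{equation}
\end{theorem}

\begin{proof}
Keep the notation of Lemma~\ref{lem:cubic}. The form $q'(a,b)=(a,L_x^3b)$ is
bilinear and symmetric, and $c(q')=\sum_j(L_x^3e_j)*e_j$. By
\eqref{eq:quartic},
\[
           (c(q'),a)=\tr(L_aL_x^3)=10(w,a)+22N(x,a).
\]
Hence $q=q'+q_{x,y}$ has $c(q)=11u$. The right side of \eqref{eq:cubic} is
$q(r,r)-(u,r)$. Sum its squared modulus over $r$, using
Lemma~\ref{lem:quadratic}:
\[
 144\Sigma_3=72\|q\|^2+(36\cdot121-720\cdot11+3528)\|u\|^2
            =72\|q\|^2-36\|u\|^2.
\]
The scalar product of $q'$ with $q_{x,y}$ is
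$q'(x,y)=(x,L_x^4x)=\|w\|^2$, and $(w,x)=S$. Therefore
\begin{align*}
 \|q\|^2&=\tr L_x^6+2\|w\|^2+\tfrac12\bigl(NS+|\Phi(x,x,x)|^2\bigr),\\
 \|u\|^2&=\|w\|^2+4NS+4N^3.
\end{align*}
Substitution in $4\Sigma_3=2\|q\|^2-\|u\|^2$ gives \eqref{eq:sixth}.
\end{proof}

\begin{remark}
Two cases are easy to check directly. For $x\in X$ one has
$\Sigma_3=81^3+31671$, and $L_x^2$ has eigenvalues $100$ and $1$ with
multiplicities $1$ and $782$. For $x=r_i-r_j$ one has
$\Sigma_3=2\cdot64^3+56320$, and the nonzero eigenvalues are $80$ and $4$
with multiplicities $2$ and $352$. Both agree with \eqref{eq:sixth}.
\end{remark}

\begin{corollary}\label{cor:lower}
Put $f(\sigma)=\frac18(4\sigma^3+2\sigma^2+35\sigma-18)$.
If $x\ne0$ has $\sigma\geq\frac12$, then
\begin{equation}\label{eq:lower}
                         \Sigma_3\geq N^3f(\sigma).
\end{equation}
On $\sigma\geq0$, the function $f(\sigma)/(\sigma+2)^2$ is increasing and
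\begin{equation}\label{eq:tangent}
                         f(\sigma)>38\sigma-103.
\end{equation}
\end{corollary}

\begin{proof}
Scale so that $N=1$, and put $M=L_x^2$. Since $(Mx,x)=\sigma$, we have
$\|w\|^2=\|Mx\|^2\geq\sigma^2$, and $M$ has an eigenvalue at least $\sigma$.
The function $t(t-\frac12)^2$ is nonnegative for $t\geq0$ and increasing for
$t\geq\frac12$. Hence $\tr M(M-\frac12)^2\geq\sigma(\sigma-\frac12)^2$.
With $\tr M=98$ and $\tr M^2=10\sigma+22$, this reads
\[
            \tr M^3\geq\sigma^3-\sigma^2+\tfrac{41}4\sigma-\tfrac52.
\]
Now \eqref{eq:sixth} gives \eqref{eq:lower}.

The derivative of $f(\sigma)/(\sigma+2)^2$ has the sign of
$4\sigma^3+24\sigma^2-27\sigma+106$, which is positive. Finally, for
$\sigma=\frac92+t\geq0$,
\[
 8\bigl(f(\sigma)-38\sigma+103\bigr)
    =\tfrac12-8t+56t^2+4t^3\geq\tfrac12-8t+38t^2>0.\qedhere
\]
\end{proof}

\section{Short idempotents and the classification of roots}
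\label{sec:idempotents}

\begin{theorem}[Short idempotents]\label{thm:idempotents}
Let $e\in A_\CC$ satisfy $e*e=e$ and $0<(e,e)\leq5/36$. Then $e=r/10$ with
$r\in X$, or $e=(r+s)/12$ with $r,s\in X$ and $(r,s)=1$. Conversely, these
vectors are idempotents of norm $9/100$ and $5/36$, respectively.
\end{theorem}

\begin{proof}
The converse follows from Proposition~\ref{prop:known}(b). For the given $e$
we have $\sigma=1/(e,e)$, so $36/5\leq\sigma\leq100/9$ by
Theorem~\ref{thm:defect}. Define $K>0$ by $K(K+1)=1/(\sigma-4)$, and put
$\lambda=2K+1$ and $x=\lambda e$. Then
\[
 \tfrac18\leq K\leq\tfrac14,\qquad x*x=\lambda x,\qquad
 N=K(K+1),\qquad\lambda^2=4N+1.
\]

\emph{A root close to $x$.}
For $r\in X$ and $z=(x,r)$ one has $(\tau_rx,x)=\lambda z-\bar z^2$. Hence
\begin{equation}\label{eq:CS}
                        |\lambda z-\bar z^2|\leq N.
\end{equation}
In particular $\lambda|z|-|z|^2\leq N$, so $|z|\leq K$ or $|z|\geq K+1$.
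Suppose the first alternative holds for all $r$. Then $m_r\leq K^2\leq N/5$,
so $\Sigma_3\leq N\Sigma_2/5$. By \eqref{eq:low-moments}, \eqref{eq:lower}
and \eqref{eq:tangent}, this gives $38\sigma-103<\frac{36}5(\sigma+2)$,
contrary to $\sigma\geq36/5$. We may therefore fix $r$ with
\[
                         m:=|z|^2\geq(K+1)^2.
\]

\emph{The possible values of $K$.}
Put $r'=(z/|z|)r$, so that $(x,r')=|z|$. We have
\[
 (x*x,x*r')=\lambda^2|z|,\quad
 (x*x,r'*r')=\frac{10\lambda z^3}m,\quad
 (x*r',r'*r')=100|z|,
\]
and $\|x*r'\|^2=N+11m$. For real $t$, evaluate the nonnegative quantity
$\frac{100}9\|v\|^4-\|v*v\|^2$ at $v=x+tr'$. The terms in $t^3$ and $t^4$
cancel. With $\delta=\frac{64}9N-1$, what remains is
\[
 N\delta+4\delta|z|\,t
   +\Bigl(196N+\frac49m-\frac{20\lambda\re z^3}m\Bigr)t^2\geq0.
\]
Taking $t=-N/(2|z|)$ gives
\[
       \Bigl(28-\frac4N\Bigr)m+\frac{20\lambda\re z^3}m\leq196N.
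\]
Squaring \eqref{eq:CS} gives
\begin{equation}\label{eq:phase}
                 2\lambda\re z^3\geq\lambda^2m+m^2-N^2.
\end{equation}
Combining the last two inequalities, we obtain
\begin{equation}\label{eq:gap}
          \Bigl(19-\frac2N\Bigr)m-\frac{5N^2}m-78N+5\leq0.
\end{equation}
Since $N\geq9/64$, the left side is strictly increasing in $m$. Its value at
$m=(K+1)^2$ is
\[
                    \frac2K(K+1)(8K-1)(1-4K)\geq0.
\]
Thus $m=(K+1)^2$, and $K$ is $\frac18$ or $\frac14$.

\emph{Removing the root.}
The right side of \eqref{eq:phase} now equals $2\lambda|z|^3$, so
$z^3=|z|^3$. Changing $r$ within its ray, we may assume $z=K+1$. Then
$(\tau_rx,x)=N$, so $\tau_rx=x$ and $x*r=x+(K+1)r$. The vector $x_1=x-r/8$
therefore satisfies
\[
 x_1*x_1=\bigl(2K+\tfrac34\bigr)x_1,\qquad
 (x_1,x_1)=\bigl(K-\tfrac18\bigr)\bigl(K+\tfrac78\bigr).
\]
If $K=\frac18$, then $x_1=0$ and $e=r/10$. If $K=\frac14$, then $s=8x_1$ is a
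root with $(s,r)=1$, and $e=(r+s)/12$. The case $K=\frac18$, applied to the
idempotent $s/10$, shows that $s\in X$.
\end{proof}

\begin{corollary}\label{cor:roots}
Every root of $A_\CC$ lies in $X$. A nonzero vector has $\sigma=100/9$ if and
only if it is a complex multiple of a member of $X$.
\end{corollary}

\begin{proof}
If $r$ is a root, then $r/10$ is an idempotent of norm $9/100$, and
Theorem~\ref{thm:idempotents} applies. Multiples of roots have $\sigma=100/9$.
Conversely, suppose $\sigma=100/9$, so that $Y_x=0$. Then $\CC x$ is the
eigenspace of $L_x^2$ for the real eigenvalue $100N/9$, and is preserved by
$L_x$. Hence $x*x=\lambda x$ with $\lambda\ne0$. Choose $\alpha\ne0$ with
$\alpha=\bar\alpha^2\lambda$. Then $\alpha x$ is an idempotent of norm
$9/100$.
\end{proof}

Together with Theorem~\ref{thm:defect}, this proves Parts A and B.

\section{The Eisenstein lattice}\label{sec:lattice}

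\subsection{Self-duality}

\begin{proposition}\label{prop:self-dual}
The lattice $\Lambda$ is equal to its Hermitian dual.
\end{proposition}

\begin{proof}
The Schur multiplier of $\Fi_{24}'$ has order three~\cite{Atlas}, so
$\widehat G^+$ is the covering group $3.\Fi_{24}'$. By Jansen~\cite{Jansen},
a faithful irreducible representation of this group in characteristic two
has degree at least $783$.

The center acts on the $\F_4$-space $\Lambda/2\Lambda$ by the three nonzero
scalars. Since $\widehat G^+$ is quasisimple, every composition factor is
faithful, and so $\Lambda/2\Lambda$ is irreducible. The radical of the reduced
Hermitian form is a submodule, and it is proper because roots have odd norm.
It is therefore zero, and $\Lambda$ is self-dual at $2$. The odd primes are
covered by Proposition~\ref{prop:known}(f).
\end{proof}

\subsection{Shortening by a root}

The set $\pm X$ consists of all multiples of the representatives by the six
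units of $\oo$.

\begin{proposition}\label{prop:shorten}
If $v\in\Lambda$ and $0<(v,v)\leq18$, then $\|v-t\|<\|v\|$ for some
$t\in\pm X$.
\end{proposition}

\begin{proof}
Suppose not, and use the notation $N$, $\sigma$, $m_r$, $\Sigma_k$ for $x=v$.
Each $z=(v,r)\in\oo$ satisfies $2\re(\eps z)\leq9$ for all six units $\eps$.
This gives $m_r\leq27$. It also excludes $m_r=25$, for which $z$ would be five
times a unit. The only other norms of Eisenstein integers in the interval
$(18,27]$ are $19$, $21$ and $27$.

For a set $T$ of representatives, the Gram matrix has diagonal entries $9$
and other entries of modulus $0$ or $1$. Its largest eigenvalue is at most
$8+|T|$, and equality requires all entries to be nonzero. Hence
\begin{equation}\label{eq:Bessel}
                     \sum_{r\in T}m_r\leq(8+|T|)N.
\end{equation}
Taking $T=\{r:m_r>18\}$ gives
\begin{equation}\label{eq:excess}
                     \sum_{m_r>18}(m_r-18)\leq8N.
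\end{equation}

Let $k$ be the number of rays with $m_r=27$. We claim that $k\leq\frac56N$.
By \eqref{eq:Bessel}, $k\leq8N/(27-N)$. This proves the claim unless $N=18$
and $k=16$, in which case \eqref{eq:Bessel} is an equality for these sixteen
rays. They are then pairwise nonorthogonal, so we may assume that they are
the basic rays indexed by some $J\subset I$. Equality also puts $v$ in the
top eigenspace of $\sum_{i\in J}\pi_{r_i}$. Thus $v=c\sum_{i\in J}r_i$, with
$|24c|^2=27$. A root over a duad meeting $J$ in one point has product $c$
with $v$. This is impossible, since $|c|^2=3/64$. The claim follows.

The polynomial $m(m-1)(m-18)$ is nonpositive at the integers
$0\leq m\leq18$. Also $m(m-1)\leq420$ for $m\leq21$, and
$27\cdot26=420+282$. So \eqref{eq:excess} and the claim give
\begin{equation}\label{eq:upper}
 \Sigma_3-19\Sigma_2+18\Sigma_1\leq420\cdot8N+282\cdot9k\leq5475N.
\end{equation}

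On the other hand, integrality gives $\Sigma_2\geq\Sigma_1$, that is,
$N(\sigma+2)\geq98$. Define $\sigma_0$ by $18(\sigma_0+2)=N(\sigma+2)$. Then
$3<\sigma_0\leq\sigma$, and Corollary~\ref{cor:lower} yields
\[
 \Sigma_3/N\geq N^2f(\sigma)\geq18^2f(\sigma_0)>324(38\sigma_0-103).
\]
Using \eqref{eq:low-moments}, we conclude that
\begin{align*}
 \frac{\Sigma_3-19\Sigma_2+18\Sigma_1}N
   &>324(38\sigma_0-103)-12312(\sigma_0+2)+63504\\
   &=5508.
\end{align*}
This contradicts \eqref{eq:upper}.
\end{proof}

\subsection{The first four shells and the isometry group}

\begin{theorem}[Short vectors]\label{thm:short}
The nonzero vectors of $\Lambda$ of norm at most $18$ are the following,
where $r,s\in X$ and $\eps,\eps'$ are units of $\oo$:
\[
\begin{array}{c|l|l|r}
 \text{norm}&\text{vector}&\text{condition}&\text{number}\\ \hline
 9&\eps r&&1841616\\
 16&\eps(r-s)&(r,s)=1&29162910168\\
 17&\eps(r+\omega^{\pm1}s)&(r,s)=1&58325820336\\
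 18&\eps r+\eps's&(r,s)=0&1520791759872
\end{array}
\]
\end{theorem}

\begin{proof}
We show by induction on the norm that such a vector $v$ is a sum of one or
two members of $\pm X$ lying on different complex lines. By
Proposition~\ref{prop:shorten} and induction, $v$ is a sum of at most three
members of $\pm X$. Three members on different lines have a sum of norm at
least $27-6=21$. Hence $v=\alpha r+\beta s$, with $\alpha,\beta\in\oo$ and
$r,s$ on different rays. Then
\[
                   18\geq(v,v)\geq8(|\alpha|^2+|\beta|^2).
\]
No Eisenstein integer has norm two, so each of $\alpha$ and $\beta$ is zero
or a unit. This completes the induction.

For a pair of orthogonal rays, all $36$ vectors $\eps r+\eps's$ have norm
$18$. For a nonorthogonal pair, choose representatives with $(r,s)=1$. The
norms $16$, $17$, $19$, $20$ then occur $6$, $12$, $12$, $6$ times. The pair
is determined by $v=\eps r+\eps's$, because $|(v,t)|\geq8$ for $t$ on either
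of its rays and $|(v,t)|\leq2$ for all other $t\in X$. There are
\[
 \tfrac12\cdot306936\cdot31671=4860485028,\qquad
 \tfrac12\cdot306936\cdot275264=42244215552
\]
nonorthogonal and orthogonal pairs, respectively. This gives the table.
\end{proof}

\begin{theorem}[Isometry group]\label{thm:isometry}
The group of $\mathbb Z$-linear automorphisms of $\Lambda$ preserving
$\re(x,y)$ is $\{\pm1\}\times\widehat G$.
\end{theorem}

\begin{proof}
Let $g$ be such an automorphism. It permutes $\pm X$ by
Theorem~\ref{thm:short}. For $v\in\pm X$, the only $v'\in\pm X$ with
$\re(v',v)=-9/2$ are $\omega v$ and $\bar\omega v$. Hence for $r\in X$ there
are signs $\kappa(r)$ and $\eta(r)$, depending only on the ray, such that
\[
           g(\omega r)=\omega^{\kappa(r)}g(r),\qquad g(r)\in\eta(r)X.
\]
Suppose $(r,s)=1$. The vectors $gr$ and $gs$ lie on different complex lines
and $\re(gr,gs)=1$, so $(gr,gs)=1$. Since $-1$ is not a scalar product of
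members of $X$, we get $\eta(r)=\eta(s)$. From
$\re(g(\omega r),g(\omega s))=1$ we also get $\kappa(r)=\kappa(s)$.

The nonorthogonality graph on $\Rcal$ is connected by
Proposition~\ref{prop:known}(d), so $\kappa$ and $\eta$ are constant. Thus
$\eta g$ is linear or conjugate-linear and permutes the rays. It belongs to
$\widehat G$ by Proposition~\ref{prop:known}(e). The product is direct because
$-1$ is central and does not preserve $X$.
\end{proof}

This proves Parts C and D.

\section{The automorphism group of the ternary algebra}\label{sec:ternary}

Put $\overline A=\Lambda/(1-\omega)\Lambda$. In this section vectors and
operators denote their reductions. We use the following description from
\cite[Section~1.2 and Propositions~2.5 and~5.7]{Hoehn}.

The algebra $\overline A$ is commutative, with a nondegenerate invariant
symmetric form. It has an orthogonal basis consisting of vectors $u_i$
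$(i\in I)$ and $x_D$ ($D$ an octad). For distinct octads $D$ and $E$,
\begin{equation}\label{eq:ternary-table}
\begin{gathered}
 u_i*x_D=\begin{cases}0,&i\in D,\\-x_D,&i\notin D,\end{cases}\qquad
 x_D*x_D=\sum_{i\notin D}u_i,\\
 x_D*x_E=\begin{cases}\pm x_{D+E},&|D\cap E|=4,\\0,&\text{otherwise.}\end{cases}
\end{gathered}
\end{equation}
The rays reduce to distinct isotropic idempotents, and we identify $\Rcal$
with the set of these. Distinct nonorthogonal rays have scalar product $1$.
The basic roots span $U=\langle u_i:i\in I\rangle$.

The group $G$ acts faithfully on $\overline A$. The involution
$t_i=\tau_{r_i}$ fixes $U$, negates $x_D$ for $i\in D$, and fixes the other
$x_D$. The $t_i$ generate $E_0$. The subgroup $H$ of $G$ acts by signed
permutations of the basis, and induces $M_{24}$ on $I$ with kernel $E_0$.

Let $\Gamma$ be the finite group of all algebra automorphisms of
$\overline A$. It preserves the form, since $\tr(L_xL_y)=-(x,y)$. Let
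$\Scal\supseteq\Rcal$ be the $\Gamma$-orbit of a basic root, and put
$\Tcal=\{\tau_s:s\in\Scal\}$. Then $g\tau_sg^{-1}=\tau_{gs}$ for
$g\in\Gamma$, so $\Tcal$ is a conjugacy class of involutions in $\Gamma$.
Reducing the root equations and $Y_r=0$, and applying $\Gamma$, gives
\begin{equation}\label{eq:ternary-root}
 s*s=s,\qquad(s,s)=0,\qquad L_s^2y=y-(y,s)s\qquad(s\in\Scal).
\end{equation}
Moreover $\tr(\tau_sL_x)=-(x,s)-(x*s,s)=(x,s)$, so $\tau_s$ determines $s$.
Our aim is to prove that $\Scal=\Rcal$.

\subsection{The frame stabilizer and a Sylow subgroup}

\begin{lemma}\label{lem:frame}
The stabilizer of $\{r_i:i\in I\}$ in $\Gamma$ is $H$.
\end{lemma}

\begin{proof}
An element $g$ of the stabilizer permutes the $t_i$. It therefore permutes
their joint eigenlines $\F_3x_D$, and induces on $I$ a permutation preserving
the octads. After multiplying by an element of $H$, we may assume that $g$
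fixes $U$ pointwise and that $gx_D=(-1)^{\mu(D)}x_D$. By
\eqref{eq:ternary-table},
\begin{equation}\label{eq:mu}
          \mu(D+E)=\mu(D)+\mu(E)\qquad\text{if }|D\cap E|=4.
\end{equation}
Multiplying $g$ by elements of $E_0$ adds arbitrary linear functionals on
$\C$ to $\mu$. We show that $\mu$ can be made zero in this way.

For an octad $F$, let $B_F$ be the code of words disjoint from $F$. Its words
are $0$, the complement $F^c$, and thirty octads, which are the affine
hyperplanes of $F^c\cong\F_2^4$. For two nonparallel hyperplanes $b$ and $b'$,
equation \eqref{eq:mu} gives
\[
        \mu(b)+\mu(b')=\mu(b+b')=\mu(b+F^c)+\mu(b'+F^c).
\]
So $\mu(b)+\mu(b+F^c)$ is independent of $b$. Taking this as the value at
$F^c$ extends $\mu$ to a linear functional on $B_F$.

Choose octads $F$, $F'$ meeting in a duad $p=\{i,j\}$. The code of words
disjoint from $p$ is $B_F\oplus B_{F'}$ by \cite[Lemma~2.18]{Hoehn}. We may
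thus assume that $\mu$ vanishes on the octads of both summands.

Let $D=b+b'$ be any octad disjoint from $p$, with $b\in B_F$ and
$b'\in B_{F'}$. If $b=F^c$, then $b'$ must be an octad, since $F^c$ and
$F^c+F'^c$ have weights $16$ and $12$. Then $b'\subset F^c$, contrary to
$B_F\cap B_{F'}=0$. Similarly $b'\ne F'^c$. So either one of $b,b'$ is zero,
or they are octads meeting in four points. In both cases $\mu(D)=0$.

Let $\mathcal A_i$ be the set of the $176$ octads containing $i$ but not $j$,
and join two of them if they meet in four points. This graph has degree $105$
(see the proof of \cite[Proposition~3.9]{Hoehn}), so it is connected. The sum
of two adjacent octads avoids $p$, and hence $\mu$ is constant on
$\mathcal A_i$. The same holds for $\mathcal A_j$. Adding multiples of the
coordinate functionals at $i$ and $j$ makes both constants zero.

Finally, let $D\supset p$. Choose another octad $E$ through $i$ and three
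points of $D\setminus p$. Then $E\in\mathcal A_i$ and $D+E\in\mathcal A_j$,
so $\mu(D)=0$ by \eqref{eq:mu}.
\end{proof}

\begin{lemma}\label{lem:Sylow}
One has $\Tcal\cap H=\{t_i:i\in I\}$ and $N_\Gamma(E_0)=H$. If $a,b\in\Scal$
are distinct and $\langle\tau_a,\tau_b\rangle$ is a $2$-group, then $(a,b)=1$,
and some element of $\Gamma$ takes $a$ and $b$ to basic roots.
\end{lemma}

\begin{proof}
For an involution $h$, let $d(h)$ be the dimension of its fixed space minus
that of its $(-1)$-eigenspace. A set of $1$, $2$, $3$, $4$ points meets
$253$, $352$, $381$, $384$ octads in an odd number of points. So the cocode
elements of these weights have $d=277$, $79$, $21$, $15$. An involution of
$M_{24}$ fixes at most $8$ points and at most $71$ octads~\cite{Atlas}. Hence
$d(h)\leq79$ for involutions $h\in H\setminus E_0$. All members of $\Tcal$
have $d=277$, which proves the first assertion. It follows that
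$N_\Gamma(E_0)$ permutes the $t_i$, and so the $r_i$. It equals $H$ by
Lemma~\ref{lem:frame}.

Let $P$ be a Sylow $2$-subgroup of $\Gamma$ containing $E_0$, and put
$Q=N_P(E_0)\leq H$. Since $\Tcal\cap Q$ generates $E_0$, we have $N_P(Q)=Q$.
Thus $P=Q\leq H$. By Sylow's theorem $\langle\tau_a,\tau_b\rangle$ is
conjugate into $H$, which proves the last assertion.
\end{proof}

\subsection{Pairs of roots}

In characteristic zero the possible scalar products of two reflecting roots
are found after dividing an identity by $12$ \cite[Lemma~2.16]{Hoehn}. That
step is not available here, and we use Lemma~\ref{lem:Sylow} in its place.

\begin{proposition}\label{prop:pairs}
Let $a,b\in\Scal$ be distinct. Then either $(a,b)=0$ and $\tau_ab=\tau_ba$,
or $(a,b)=1$ and $\tau_ba=a$.
\end{proposition}

\begin{proof}
Put $c=(a,b)$. If $c=0$, both $\tau_ab$ and $\tau_ba$ equal $a*b$. In general
put $g=\tau_b\tau_a$, $a_{2j}=g^ja$ and $a_{2j+1}=g^jb$ for $j\in\mathbb Z$.
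Then $\tau_{a_k}a_l=a_{2k-l}$ and $(a_k,a_{k+1})=c$. Commutativity of the
product gives
\begin{equation}\label{eq:recurrence}
 a_{k+2}-a_{k-1}=\tau_{a_{k+1}}a_k-\tau_{a_k}a_{k+1}=c(a_k-a_{k+1}).
\end{equation}

Suppose $c=-1$. Then $a_k+a_{k+2}$ is independent of $k$, so $a_{k+4}=a_k$.
Thus $g^2$ fixes $a$ and commutes with $\tau_a$, which also inverts it. So
$g^4=1$, and Lemma~\ref{lem:Sylow} gives $c=1$, a contradiction.

Now let $c=1$, and put $\delta=a_2-a$. We must show that $\delta=0$. By
\eqref{eq:recurrence}, $a_{2j}=a+j\delta$ and $a_{2j+1}=b-j\delta$. We have
$(a,\delta)=(a,a*b-b)=0$, so $(a,a_3)=1$ and $a_3\ne a$. Since
$\tau_{a_3}a=a_6=a$, the involutions $\tau_a$ and $\tau_{a_3}$ commute. By
Lemma~\ref{lem:Sylow}, we may assume that $a$ and $a_3$ are the basic roots
indexed by a duad $p$. Further,
\[
 \tau_a\delta=a_{-2}-a=-\delta,\qquad\tau_{a_3}\delta=a_4-a_6=-\delta.
\]
It follows that $\delta=\sum_{D\supset p}c_Dx_D$ for some $c_D\in\F_3$.

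The three vectors $a$, $a+\delta$ and $a-\delta$ lie in $\Scal$. Second
differences of \eqref{eq:ternary-root} give $\delta*\delta=0$ and
$L_\delta^2y=-(y,\delta)\delta$. For $k\in I\setminus p$ put
$\delta_k=\sum_{D\ni k}c_Dx_D$. Then $\delta*u_k=\delta_k-\delta$ and
$(u_k,\delta)=0$. Hence
\begin{equation}\label{eq:delta}
                           \delta*\delta_k=0.
\end{equation}

Let $D,E\supset p$ be octads meeting in four points, and choose
$k\in(D\cap E)\setminus p$. A term $x_{D'}*x_{E'}$ of \eqref{eq:delta}
contributes to $x_{D+E}$ only if $E'$ contains $p$, $k$ and four points of
$D+E$. Such an octad $E'$ shares five points with $D$ or with $E$, and so is
one of them. The coefficient of $x_{D+E}$ is therefore $\pm2c_Dc_E$, and
$c_Dc_E=0$.

Thus distinct octads in the support of $\delta$ meet exactly in $p$. If
$c_D\ne0$ and $k\in D\setminus p$, then $\delta_k=c_Dx_D$ and
$\delta*\delta_k=c_D^2\,x_D*x_D\ne0$. This contradicts \eqref{eq:delta}, so
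$\delta=0$.
\end{proof}

\subsection{Completion of the proof}

\begin{theorem}[Ternary automorphism group]\label{thm:ternary}
One has $\Scal=\Rcal$ and $\Aut(\overline A)=G\cong\Fi_{24}$.
\end{theorem}

\begin{proof}
Suppose $s\in\Scal\setminus\Rcal$. Choose a maximal set of pairwise
nonorthogonal members $r$ of $\Rcal$ with $(s,r)=1$. After applying an element
of $G$, we may assume that this set is $\{r_i:i\in J\}$, where $J\subseteq I$
may be empty. Maximality and Proposition~\ref{prop:pairs} give
\begin{equation}\label{eq:support}
\begin{aligned}
 &t_is=s&&\text{for }i\in J,\\
 &(s,r_k)=0\text{ and }t_ks=\tau_sr_k&&\text{for }k\notin J,\\
 &(s,r_{O,\chi})=0&&\text{for octads }O\supseteq J\text{ and all }\chi.
\end{aligned}
\end{equation}

We first show that an octad $O$ with $|O\cap J|\geq5$ lies in $J$. Since
$\prod_{i\in O}t_i=1$, the product of the $t_k$ with $k\in O\setminus J$
fixes $s$. If $O\setminus J=\{k\}$, then $\tau_sr_k=s=\tau_ss$, so $r_k=s$.
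If $O\setminus J=\{k,l\}$, then $\tau_sr_k=\tau_sr_l$, so $r_k=r_l$. If
$O\setminus J=\{k,l,n\}$, then $t_kt_ls=t_ns$, whereas
\[
 (t_kt_ls,s)=(\tau_sr_l,\tau_sr_k)=1,\qquad
 (t_ns,s)=(\tau_sr_n,s)=(r_n,s)=0.
\]
All three cases are impossible.

If $|J|\geq5$, then $J$ therefore contains an octad $O$. Suppose that it also
contains a point $i\notin O$. For any further point $j\notin O$, the octad
through $i$, $j$ and three points of $O$ meets $O$ in four points, and so lies
in $J$. Consequently $|J|\leq4$, or $J$ is an octad, or $J=I$.

Let $D$ be any octad. If $D$ meets $J$, the first line of \eqref{eq:support}
gives $(s,x_D)=0$. If $D$ is disjoint from $J$, there is an octad
$O\supseteq J$ disjoint from $D$. This is clear when $J$ is an octad. When
$|J|\leq4$, it holds because any four points of $D^c\cong\F_2^4$ lie in an
affine hyperplane. By the proof of \cite[Lemma~2.26]{Hoehn},
$\sum_\chi\chi(D)r_{O,\chi}=\pm16x_D$. The last line of \eqref{eq:support}
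therefore gives $(s,x_D)=0$ in this case too.

Hence $s\in U$, and $\tau_s$ centralizes $E_0$. Lemma~\ref{lem:Sylow} now
makes $s$ a basic root, a contradiction. This proves $\Scal=\Rcal$.

Any $g\in\Gamma$ thus takes the basic roots to $24$ pairwise nonorthogonal
members of $\Rcal$. By Proposition~\ref{prop:known}(d), there is $h\in G$ such
that $hg$ permutes the basic roots. Lemma~\ref{lem:frame} gives $hg\in H$, so
$g\in G$.
\end{proof}

This proves Part E and completes the proof of the Main Theorem.

\begin{remark}
We have not classified the idempotents of norm greater than $5/36$ or the
lattice vectors of norm greater than $18$. Sums of two minimal vectors also
have norms $19$ and $20$, but the estimates in Proposition~\ref{prop:shorten}
do not show that they fill these two shells. The automorphism groups of the
reductions at primes other than three are not treated here.
\end{remark}

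\end{document}
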